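# Rational curves and $p$-adic entire curves over number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcia-Fritz and Pasten conjectured that, for a projective variety over a number field, sparsity of rational points, absence of rational curves and $p$-adic hyperbolicity are equivalent. They asked whether the $p$-adic characterization extends to exceptional sets and to integral points. We show that both extensions fail, and that they can fail at all primes at once. We construct a smooth projective variety over $\mathbb Q$ whose rational curves are not Zariski dense, but whose $p$-adic entire curves are Zariski dense for every $p$. Removing a subset of codimension two gives a variety that contains no affine line and is not $p$-adically hyperbolic for any $p$. The building blocks are elliptic surfaces with exactly thirty rational curves, whose $p$-adic exceptional set depends on $p$.

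## 1. Introduction

Throughout, $k$ is a number field. An *entire curve* in a variety $Y$ over a complete non-archimedean field is a non-constant analytic map $(\mathbb A^1)^{\rm an}\to Y^{\rm an}$. A variety over $\mathbb C_p$ with no entire curve is called *Brody hyperbolic*.

### 1.1. Rational curves and entire curves

Let $X$ be a smooth projective variety over $k$. The Main Conjecture of Garcia-Fritz and Pasten [GP] predicts that the following conditions are equivalent:

- ($1$) $X$ is *xeric*: over each finite extension of $k$, it has $O_\epsilon(T^\epsilon)$ points of height at most $T$, for every $\epsilon>0$;
- ($2$) $X_{\overline{\mathbb Q}}$ contains no rational curve;
- ($3_\exists$) $X_\sigma$ is Brody hyperbolic for some $p$ and some $\sigma:k\to\mathbb C_p$;
- ($3_\forall$) $X_\sigma$ is Brody hyperbolic for all $p$ and all $\sigma:k\to\mathbb C_p$.

The analytic part goes back to Cherry [Ch].

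When rational curves are present, let $Z_{rc}$ be the Zariski closure of their union. Over $\mathbb C_p$, let $Z_{an}\supseteq Z_{rc}$ be the Zariski closure of the union of the entire curves. In [GP] it is conjectured that $X-Z_{rc}$ is xeric, and it is asked when $Z_{an}=Z_{rc}$.

For a variety over a number field, one might hope for equality at almost all primes, or at least at one prime. We show that both hopes are false.

**Theorem 1.1** (Surfaces). *Let $\epsilon>0$. There are a number field $k$ and a smooth projective simply connected surface $X/k$ of Kodaira dimension $1$ such that:*

1. *$X_{\overline{\mathbb Q}}$ contains exactly $30$ rational curves;*
2. *for a set of primes $\mathfrak p$ of $k$ of density greater than $1-\epsilon$, there is a Zariski dense entire curve in $X$ defined over $k_{\mathfrak p}$;*
3. *for every $\sigma:k\to\mathbb C_5$, each entire curve in $X_\sigma$ lies in one of the $30$ rational curves.*

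Thus $Z_{an}$ depends on the prime. Moreover, $Z_{an}\neq Z_{rc}$ at infinitely many primes of good reduction.

**Theorem 1.2** (Every prime). *There is a smooth projective simply connected variety $X/\mathbb Q$ such that $Z_{rc}(X)$ is a divisor, while $Z_{an}(X_{\mathbb C_p})=X_{\mathbb C_p}$ for every prime $p$.*

By work of McKinnon [McK], as explained in [GP], Vojta's conjecture and the minimal model conjectures imply that $X-Z_{rc}$ is xeric. Granting this, no prime detects the largest xeric open set of the variety in Theorem 1.2. Our proofs use neither these conjectures nor the recently announced work on Vojta's conjecture described in [GHX].

### 1.2. Integral points

A question of Ellenberg, recorded in [GP], asks whether the theory for integral points should have a geometric and a $p$-adic characterization. For a quasi-projective variety $U$, conditions ($3_\exists$) and ($3_\forall$) make sense as they stand. Condition ($2$) becomes the absence of non-constant morphisms $\mathbb A^1\to U_{\overline{\mathbb Q}}$.

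The implications ($3_\forall$)$\Rightarrow$($3_\exists$)$\Rightarrow$($2$) are clear. Neither can be reversed.

**Theorem 1.3** (Open varieties).

1. *There is a smooth geometrically irreducible quasi-projective variety $U/\mathbb Q$ that admits no non-constant morphism $\mathbb A^1\to U_{\overline{\mathbb Q}}$, but contains an entire curve over $\mathbb C_p$ for every prime $p$.*
2. *The surface of Theorem 1.1, with $48$ geometric points removed, is Brody hyperbolic at the primes above $5$. It contains a Zariski dense entire curve at a set of primes of density greater than $1-\epsilon$.*

Both varieties are obtained from projective ones by removing a subset of codimension two. After blowing up, they are complements of normal crossings divisors.

### 1.3. Earlier work

Berkovich [Be] proved that curves of positive genus contain no entire curve, and Cherry [Ch] proved the same for abelian varieties. Morrow [Mo] treated subvarieties of semi-abelian varieties. Javanpeykar and Vezzani [JV] obtained positive results for constant varieties in residue characteristic zero. Further cases of the Main Conjecture are proved in [GP].

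Over $\mathbb C$, dense entire curves in elliptic surfaces are well understood through the work of Buzzard and Lu [BL]. Their construction uses the exponential of the fibres, which is not entire $p$-adically.

Ulmer [Ul] proved that a very general Jacobian elliptic surface over $\mathbb P^1$ with $p_g\ge2$ has finitely many rational curves. To get such finiteness over a number field, we let singular fibres collide modulo a prime. This is a specialization argument of a familiar kind, and we claim no novelty for it. Our treatment of endomorphisms that do not lift follows Serre–Tate theory and Drinfeld's rigidity argument [Ka].

The main contribution is the construction of the entire curves in Sections 3 and 4. Since our surfaces have Kodaira dimension $1$, they also contradict the conjecture in [GP] that a Zariski dense entire curve forces $\kappa=-\infty$. That alone is much easier, and we claim no priority for it: Tate's uniformization already gives such curves on suitable Kummer surfaces.

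### 1.4. Structure of the paper

In Section 2 we attach an elliptic surface $X_N$ to each endomorphism $N$ of the $m$-torsion of a certain elliptic curve. We determine its rational curves by working at a prime of multiplicative reduction.

At a prime of good reduction, $N$ may come from an endomorphism of the reduced elliptic curve. Then $X_N$ has many sections modulo $p$, none of which lifts. We glue infinitely many of them into one entire curve, in such a way that their obstructions cancel. This requires an integer solution of an infinite linear system, which is found in Section 3. The gluing is done in Section 4, and the theorems are deduced in Section 5.

### 1.5. Some final questions

We do not settle the Main Conjecture in its literal form, which concerns projective varieties with no rational curve at all. The thirty rational curves on our surfaces come from quotients $E/\pm1$ of an elliptic curve. One could try to replace $E$ by an abelian variety $A$ such that $A/\pm1$ has no rational curve. Such $A$ exist over $\mathbb C$ by Pirola [Pi], but we know of none over $\overline{\mathbb Q}$ (compare [BT]).

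**Question 1.4.** Is there a positive-dimensional abelian variety $A$ over $\overline{\mathbb Q}$ such that $A/\pm1$ contains no rational curve?

**Question 1.5.** Can the variety in Theorem 1.2 be a surface?

## 2. Elliptic surfaces with few rational curves

Let $\ell\in\{5,7\}$ and $b=-\ell/8$. Consider the smooth projective curves over $\mathbb Q$
$$C:\ y^2=F(x)=(x^2-1)^2+b(x^2+3)^3,\qquad E:\ y^2=(t-1)^2+b(t+3)^3.$$
The origin of $E$ is the point at infinity. The curve $C$ has genus $2$; let $\iota$ be its hyperelliptic involution.

The substitution $s=b(t+3)$, $Y=by-s-\ell/2$ turns $E$ into $Y^2+2sY+\ell Y=s^3$, of discriminant $\ell^3(8-27\ell)$. Hence $E$ has good reduction outside $\{5,127\}$ if $\ell=5$, and outside $\{7,181\}$ if $\ell=7$. Its $j$-invariant has $\ell$-adic valuation $-3$, so $E$ has no complex multiplication.

By Serre's theorem [Se], we have ${\rm Gal}(\mathbb Q(E[m])/\mathbb Q)={\rm GL}(E[m])$ for all large primes $m$. Fix such a prime $m>181$.

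The curve $C$ has the automorphism
$$\rho(x,y)=\left(\frac{x+3}{1-x},\ \frac{8y}{(1-x)^3}\right).$$
Define $f_1,f_2:C\to E$ by $f_1(x,y)=(x^2,y)$ and $f_2=f_1\circ\rho$. Both satisfy $f_r\circ\iota=-f_r$. For $\omega=dt/y$ we have
$$f_1^*\omega=2x\,dx/y,\qquad f_2^*\omega=(x+3)\,dx/y .$$
These forms are independent, so the Jacobian of $C$ is isogenous to $E^2$, and
$$H^1(C,\mathcal O)=f_1^*H^1(E,\mathcal O)\oplus f_2^*H^1(E,\mathcal O).\tag{2.1}$$

Let $D=\{(P,Q)\in C\times E: f_1(P)=mQ\}$. For $N\in{\rm End}(E[m])$ put
$$Y_N=(D\times E)/E[m],\qquad e\cdot(P,Q,w)=(P,\,Q+e,\,w+Ne).$$
This is an $E$-torsor over $C$, with the involution $(P,Q,w)\mapsto(\iota P,-Q,-w)$. Let $X_N$ be the minimal resolution of the quotient of $Y_N$ by this involution. It has a genus one fibration $x:X_N\to\mathbb P^1$. The construction is defined over any field of characteristic zero over which $N$ is Galois equivariant.

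**Lemma 2.1.** *The surface $X_N$ is simply connected and has Kodaira dimension $1$. Its singular fibres are six fibres of type $I_0^*$.*

*Proof.* On the fibre over each of the six Weierstrass points of $C$, the involution has the form $w\mapsto -w+\text{const}$. It has no fixed points elsewhere. This gives six fibres of type $I_0^*$ and no multiple fibres. The Euler number is $36$, so the canonical class is the class of a fibre. A relatively minimal elliptic surface over $\mathbb P^1$ with positive Euler number and no multiple fibres is simply connected [FM, Chapter II]. ∎

Each singular fibre consists of a central curve of multiplicity two and four exceptional curves, so there are $30$ components in all.

An exceptional curve parametrizes the tangent directions of $Y_N$ at a fixed point. We use the *slope* $\omega/dy$ as a coordinate on it, where $\omega$ is pulled back from the second factor of $D\times E$. The central curve passes through the points of slope $\infty$. Let $\Sigma\subset X_N$ be the set of the $48$ points of slope $1$ or $\infty$. Each of the $30$ components contains at least two points of $\Sigma$.

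Over $\mathbb C_\ell$ we have Tate's uniformization $E=\mathbb G_m/q^{\mathbb Z}$ [Si, Chapter V]. Thus an embedding $\overline{\mathbb Q}\to\mathbb C_\ell$ determines a line $\mu_m\subset E[m]$.

**Proposition 2.2.** *Fix an embedding $\overline{\mathbb Q}\to\mathbb C_\ell$ for which $N\mu_m\not\subseteq\mu_m$. Then every entire curve in $X_N$ over $\mathbb C_\ell$ lies in a singular fibre.*

*Proof.* Smooth fibres contain no entire curve, by Berkovich's theorem. So suppose that $x$ is non-constant along an entire curve.

A non-constant meromorphic function on $\mathbb A^1$ omits at most one value. Its image in the Berkovich projective line is connected, and therefore contains the Gauss point. Let $L$ be the completed residue field at a preimage of the Gauss point. This preimage has type 2, so $L$ has residue field $\overline{\mathbb F}_\ell(z)$. We obtain a point of $X_N(L)$ at which $|x|=1$ and the reduction $\bar x$ is non-constant.

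Since $F(x)$ reduces to $(\bar x^2-1)^2$, there is a point $P=(x,y)\in C(L)$. Represent $f_1(P)$ by $u\in L^\times$, and let $Q\in E(\overline L)$ be the class of an $m$-th root of $u$. Our point of $X_N(L)$ gives a point of $Y_N(L)$ over $P$. Hence there is $w\in E(\overline L)$ with
$$\tau w-w=N(\tau Q-Q)\qquad\text{for all }\tau\in{\rm Gal}(\overline L/L).$$

Here $\tau Q-Q\in\mu_m$. The absolute value induces a Galois invariant homomorphism $E(\overline L)\to\mathbb R_{>0}/|q|^{\mathbb Z}$, whose kernel on $E[m]$ is $\mu_m$. So $\tau w-w\in\mu_m$ as well. The hypothesis on $N$ now forces $\tau Q=Q$ for all $\tau$. Thus $u$ is an $m$-th power in $L$.

Next we compute $u$. After multiplying by a power of $q$ and possibly inverting, we may assume $|q|^{1/2}\le|u|\le1$. Let $\mathfrak X$ be the first coordinate on the Tate curve. Its series expansion gives:

- $|\mathfrak X(u)|\ge1$ if $|u|=1$;
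- $|\mathfrak X(u)/u-1|<1$ if $|q|^{1/2}<|u|<1$;
- $|\mathfrak X(u)|\le|q|^{1/2}$ if $|u|=|q|^{1/2}$.

At the points of order two, $\mathfrak X(-1)$ is a unit and $\mathfrak X(\pm\sqrt q)$ has leading term $\pm2\sqrt q$.

The roots $t_1,t_2,t_3$ of the cubic defining $E$ satisfy
$$|t_1-1|=|t_2-1|=|t_1-t_2|=|b|^{1/2},\qquad |t_3|=|b|^{-1}.$$
Now $\mathfrak X$ is an affine function of $t$. Comparing distances between the points of order two, and relabelling $t_1,t_2$ if necessary, we find
$$\mathfrak X-\mathfrak X(\sqrt q)=c\,(t-t_1),\qquad |c|=|b|,\qquad |q|^{1/2}=|b|^{3/2}.$$

At $t=x^2$ this gives $|\mathfrak X(u)|=|b|$. So we are in the second case above, and $u=c(x^2-1)(1+\eta)$ with $|\eta|<1$. Both $c$ and $1+\eta$ are $m$-th powers in $L$. Hence $\bar x^2-1$ is an $m$-th power in $\overline{\mathbb F}_\ell(z)$.

We obtain a non-constant map from $\mathbb P^1$ to the curve $v^m=x^2-1$ over $\overline{\mathbb F}_\ell$. This curve has genus $(m-1)/2>0$, a contradiction. ∎

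**Corollary 2.3.** *Suppose that $N$ is not a scalar. Over any algebraically closed extension of $\overline{\mathbb Q}$, the only rational curves in $X_N$ are the $30$ components of the singular fibres. Over any $\mathbb C_p$, an entire curve in $X_N$ along which $x$ is non-constant is Zariski dense.*

*Proof.* Some line of $E[m]$ is not preserved by $N$. The Galois group is transitive on lines, so this line is $\mu_m$ for some embedding into $\mathbb C_\ell$. Proposition 2.2 then gives the first claim over $\overline{\mathbb Q}$. It follows over larger fields by specialization.

If the Zariski closure of an entire curve is a curve, then that curve is rational by Berkovich's theorem. This gives the second claim. ∎

## 3. Interpolation with integer coefficients

This section is independent of the previous one. Fix a prime $p$ and $R\in p^{\mathbb Z}$. A *Laurent series* will mean one with coefficients in $\mathbb Q_p$ that converges on the circle $|x|=R$. We write $\|v\|$ for its supremum norm and $[x^i]v$ for its coefficients.

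**Proposition 3.1.** *Let $d\ge1$. Let $M_1,\dots,M_{d+1}$ be Laurent series whose coefficients in degrees $-1,0,\dots,d-1$ form an invertible matrix. There are $\varepsilon>0$ and a non-constant entire function $\theta$ over $\mathbb Q_p$ with the following properties.*

1. *The set $\{|\theta|\le R\}$ is a disjoint union of discs $\Delta_0,\Delta_1,\dots$, each mapped isomorphically by $\theta$ onto $\{|x|\le R\}$.*
2. *Put $\Omega=\{|\theta|\ge R\}$ and $S_j=\Omega\cap\Delta_j$. For every Laurent series $M_0$ with $\|M_0\|\le\varepsilon$, there are $v_0,v_1,\ldots\in\bigoplus_{i=1}^{d+1}\mathbb Z M_i$ and an analytic function $H$ on $\Omega$ with $|H|\le\max_{i\ge1}\|M_i\|$ such that, for every $j$, the function*
$$G_j=\frac{H-(M_0+v_j)\circ\theta}{\theta^d}$$
*extends analytically from $S_j$ to $\Delta_j$.*

Each disc imposes $d$ conditions and contributes $d+1$ parameters. The spare parameters will allow us to pass from coefficients in $\mathbb Z_p$ to coefficients in $\mathbb Z$.

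*Proof.* Put $V=\bigoplus_{i=1}^{d+1}\mathbb Z_pM_i$.

*Step 1: counting zeros.* Let $B=\sum_{i\ge0}B_ix^i$ converge on $|x|\le R$. Suppose that
$${\rm Res}\,(vBx^{-d}\,dx)=\sum_{i\ge0}B_i\,[x^{d-1-i}]v=0\qquad\text{for all }v\in V.\tag{3.1}$$
By hypothesis, we can solve these equations for $B_0,\dots,B_d$. This gives
$$\max_{i\le d}|B_i|\le c\,\max_{i>d}|B_i|R^i,$$
with $c$ independent of $B$. Fix $R'\in p^{\mathbb Z}$ larger than $1$, $R$ and $cR^{d+1}$.

If $B\ne0$ converges on $|x|\le R'$, then $|B_i|R'^i$ can attain its maximum only for $i>d$. Hence *a non-zero $B$ that converges on $|x|\le R'$ and satisfies (3.1) has at least $d+1$ zeros in that disc*, counted with multiplicity.

*Step 2: the function $\theta$.* For a large integer $n$, with $p^n>R'$, put
$$\theta(z)=p^{-n}\prod_{j\ge0}(1-p^jz),\qquad z_j=p^{-j},\qquad \delta_j=\frac1{\theta'(z_j)},\qquad \zeta_j=\frac{z-z_j}{\delta_j}.$$
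Then $|\delta_j/z_j|=p^{-n-j(j+1)/2}$, and
$$\theta=\zeta_j\prod_{i\ne j}\Big(1+\frac{\delta_j\zeta_j}{z_j-z_i}\Big).$$
Therefore
$$|\theta/\zeta_j-1|\le p^{-n}R'<1\qquad\text{on the disc }|\zeta_j|\le R'.\tag{3.2}$$

This disc lies in the circle $|z|=p^j$, and $\theta$ maps it isomorphically onto $\{|x|\le R'\}$. Every component of $\{|\theta|\le R\}$ contains a zero of $\theta$. So (1) holds with $\Delta_j=\{|\zeta_j|\le R\}$.

*Step 3: the linear system.* Let $\mathbf v=(v_j)$ be a bounded sequence of Laurent series. On $S_j$ write
$$h_j=v_j\circ\theta=h_j^++h_j^-,$$
where $h_j^-$ collects the negative powers of $\zeta_j$. Then $h_j^-$ is analytic on $|\zeta_j|\ge R$, where it is bounded by $\|v_j\|R/|\zeta_j|$.

The series $H=\sum_jh_j^-$ therefore converges uniformly on bounded subsets of $\Omega$, and $|H|\le\sup_j\|v_j\|$. The function
$$H-h_j=\sum_{i\ne j}h_i^--h_j^+$$
extends to $\Delta_j$. Let $T(\mathbf v)_j\in\mathbb Q_p^d$ be the vector of its coefficients of $1,\zeta_j,\dots,\zeta_j^{d-1}$. We have to solve $T\big((M_0+v_j)_j\big)=0$.

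Let $T_0(v)$ be the vector of coefficients of $1,x,\dots,x^{d-1}$ in $v$. Then $W=T_0(V)$ is a lattice in $\mathbb Q_p^d$. For $i\neq j$ we have $|\zeta_i|\ge|z_i/\delta_i|\ge p^n$ on $\Delta_j$. Together with (3.2), this gives
$$T(\mathbf v)_j=-T_0(v_j)+O(p^{-n})\qquad\text{for }\mathbf v\in V^{\mathbb N},$$
uniformly in $j$ and $\mathbf v$. Fix $n$ so large that the error always lies in $pW$.

By successive approximation, $T:V^{\mathbb N}\to W^{\mathbb N}$ is surjective. It is continuous for the product topologies, because $|\delta_i/z_i|\to0$.

Choose $\varepsilon\le\max_{i\ge1}\|M_i\|$ so small that $T(M_0,M_0,\dots)\in W^{\mathbb N}$ whenever $\|M_0\|\le\varepsilon$. The solutions $(v_j)\in V^{\mathbb N}$ of our system then form a non-empty coset of the closed submodule $\mathcal S=\ker T\subset V^{\mathbb N}$.

*Step 4: the projection of $\mathcal S$ to any finite set of coordinates has open image.* Suppose not. Then some non-zero $\mathbb Z_p$-linear form $\Lambda:V^{\mathbb N}\to\mathbb Z_p$, depending on finitely many coordinates, vanishes on $\mathcal S$.

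By compactness, $\Lambda=\lambda\circ T$ for a continuous linear form $\lambda$ on $W^{\mathbb N}$. Such a form is given by coefficients $\lambda_{j,e}\in\mathbb Q_p$, for $0\le e<d$, which tend to $0$ as $j\to\infty$. Define the meromorphic function
$$\Phi(z)=\sum_{j\ge0}\ \sum_{e=0}^{d-1}\frac{\lambda_{j,e}\,\delta_j^{\,e}}{(z-z_j)^{e+1}}.$$
For $h$ analytic on $\Delta_j$, we have ${\rm Res}_{S_j}(h\Phi\,dz)=\sum_e\lambda_{j,e}[\zeta_j^e]h$.

Let $\mathbf v$ have the entry $v\in V$ in position $i$ and zeros elsewhere. Then
$$\Lambda(\mathbf v)=\sum_j{\rm Res}_{S_j}(h_i^-\Phi\,dz)-{\rm Res}_{S_i}(h_i\Phi\,dz)=-{\rm Res}_{S_i}\big((v\circ\theta)\,\Phi\,dz\big).\tag{3.3}$$
Indeed, if $\lambda$ has finite support, the sum over $j$ vanishes by the residue theorem, since $h_i^-\Phi=O(z^{-2})$ at infinity. The general case follows by passing to the limit.

The function $A=\theta^d\Phi$ is entire, and it is non-zero because $\lambda\ne0$. On the disc $|\zeta_i|\le R'$ write $A\,dz=B(\theta)\,d\theta$. For all large $i$ the left side of (3.3) vanishes, so $B$ satisfies (3.1). By Step 1, $A$ has at least $d+1$ zeros of absolute value $p^i$ for every large $i$.

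Now take Gauss norms at $r=p^{s+1/2}$, and let the integer $s$ tend to infinity. Jensen's formula gives
$$\log_p|\theta|_r=\tfrac12s^2+O(s),\qquad \log_p|A|_r\ge\tfrac{d+1}2s^2-O(s).$$
On the other hand, $|\Phi|_r$ is bounded, since $|\delta_j|\le|z_j|$ and $|z-z_j|_r=\max(r,|z_j|)$. Thus $\log_p|A|_r\le\frac d2s^2+O(s)$, a contradiction.

*Step 5: integer solutions.* Put $V_{\mathbb Z}=\bigoplus\mathbb ZM_i$, which is dense in $V$. Suppose that $v_0,\dots,v_{j-1}\in V_{\mathbb Z}$ are the first coordinates of some solution. By Step 4, the possible values of the next coordinate form a non-empty open subset of $V$. So we can choose $v_j\in V_{\mathbb Z}$.

The resulting sequence is a limit of solutions, hence a solution. ∎

## 4. Entire curves at primes of good reduction

We return to the notation of Section 2. Let $p\ne m$ be a prime of good reduction for $E$, possibly $p=2$. Let $\overline E/\mathbb F_p$ be the reduction, and identify $\overline E[m]$ with $E[m]$. Our aim is the following result.

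**Theorem 4.1.** *Let $\alpha$ be an endomorphism of $\overline E$ over $\mathbb F_p$, and suppose that its restriction $N$ to $E[m]$ is not a scalar. Then $X_N$ contains a Zariski dense entire curve, defined over $\mathbb Q_p$, that avoids $\Sigma$.*

Note that $N$ is Galois equivariant over $\mathbb Q_p$, so $X_N$ is defined over $\mathbb Q_p$. We work with rigid spaces over this field.

Call a function *small* if it is bounded by $|p|^2$. The exponential of the formal group identifies the additive disc of radius $|p|^2$ with an analytic subgroup of $E$. Thus $\exp(g)$ is a map to $E$ whenever $g$ is small.

A local section of $Y_N\to C$ is the same as a map $s$, from the corresponding part of $D$ to $E$, with
$$s(P,Q+e)=s(P,Q)+Ne .$$
We may add to a section any local map from $C$ to $E$. We may also multiply it by any integer congruent to $1$ modulo $m$, and such integers include arbitrarily large powers of $p$.

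A function, map or section is *odd* if the relevant involution changes its sign. The odd sections are those that commute with the involutions of $C$ and $Y_N$.

**Lemma 4.2.** *There are a finite cover of $E$ by affinoids $U_i$ stable under $-1$, and odd analytic maps $s_i:[m]^{-1}U_i\to E$, such that:*

1. *$s_i(Q+e)=s_i(Q)+Ne$ for $e\in E[m]$;*
2. *$s_i-s_j=\exp(\beta_{ij}\circ[m])$ for small odd functions $\beta_{ij}$ on $U_i\cap U_j$;*
3. *the class of $(\beta_{ij})$ in $H^1(E,\mathcal O)$ is non-zero.*

*Proof.* Let $\mathcal E/\mathbb Z_p$ be the smooth model of $E$. Let $\mathcal E[m]$ act on $\mathcal E\times\mathcal E$ by $(Q,w)\mapsto(Q+e,w+Ne)$. The quotient is smooth over $\mathcal E$ via $(Q,w)\mapsto mQ$, and $\alpha$ defines a section modulo $p$.

Cover $\overline E$ by affine open sets stable under $-1$. By smoothness, the section lifts over the corresponding formal open sets. This gives maps $s_i'$ that satisfy (1) and reduce to $\alpha$.

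Choose a positive multiple $a$ of $p$ with $2a\equiv1\pmod m$, and put
$$s_i(Q)=a\big(s_i'(Q)-s_i'(-Q)\big).$$
These maps are odd and satisfy (1). Their differences are $E[m]$-invariant, and each is $p$ times a map that vanishes modulo $p$. This gives (2).

Suppose that $\beta_{ij}=c_i-c_j$. For a large power $\nu$ of $p$, the maps $\nu s_i-\exp(\nu c_i\circ[m])$ glue to an analytic map $E\to E$ reducing to $2a\nu\alpha$. By GAGA, this map is a translate of an endomorphism of $E$. As $E$ has no complex multiplication, $2a\nu\alpha$ is an integer. Then so is $\alpha$, contrary to our hypothesis on $N$. ∎

Next we choose a convenient point at infinity on $C$. Extend the logarithm of the formal group to a homomorphism on $E(\overline{\mathbb Q}_p)$, and put
$$\gamma_r=(\log\circ f_r)/y,\qquad r=1,2.$$
By oddness and Galois equivariance, these are locally analytic $\mathbb Q_p$-valued functions of $x\in\mathbb Q_p$, away from the roots of $F$. They are linearly independent on every disc, because the forms $f_r^*\omega$ are independent. Hence their Wronskian is non-zero at some $x_0\in\mathbb Q_p$.

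Replace $(x,y)$ by $\big(1/(x-x_0),\,y/(x-x_0)^3\big)$. Then $C$ again has an equation $y^2=F(x)$ with $\deg F=6$. Near infinity we now have
$$\log\circ f_r=yx^{-3}(a_r+b_rx^{-1}+\cdots),\qquad a_1b_2-a_2b_1\ne0.\tag{4.1}$$

Take $R\in p^{\mathbb Z}$ larger than the absolute values of the roots of $F$. Let $C_0$ and $C_\infty$ be the parts of $C$ where $|x|\le R$ and $|x|\ge R$. There is a constant $c$ such that $|y|=c|x|^3$ on $C_\infty$ and $|y|\le cR^3$ on $C_0$.

**Lemma 4.3.** *For a suitable $R$, the following hold.*

1. *There are odd analytic maps $\psi_1,\dots,\psi_4:C_0\to E$ such that*
$$\psi_i=\exp\big(yx^{-3}M_i(x)\big)\quad\text{on }C_0\cap C_\infty .$$
*The Laurent series $M_i$ satisfy $c\|M_i\|\le|p|^2$ and the hypothesis of Proposition 3.1 with $d=3$.*
2. *For every $\varepsilon>0$, there are odd sections $s_0$ and $s_\infty$ of $Y_N$, over $C_0$ and $C_\infty$, such that*
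$$s_0-s_\infty=\exp\big(yx^{-3}M_0(x)\big)\quad\text{on }C_0\cap C_\infty,\qquad\|M_0\|\le\varepsilon .$$

*Proof.* Computed with the cover $\{C_0,C_\infty\}$, the space $H^1(C,\mathcal O)$ has basis $y/x$, $y/x^2$. So the class of $(\beta_{ij}\circ f_r)$ is represented by $yg_r$, with $g_r\in\mathbb Q_px^{-1}+\mathbb Q_px^{-2}$. By (2.1) and Lemma 4.2, $g_1$ and $g_2$ are linearly independent.

For each $r$, equality of the two classes gives odd functions $c_{i,*}$ on the affinoids $f_r^{-1}U_i\cap C_*$, for $*\in\{0,\infty\}$, with
$$c_{i,*}-c_{j,*}=\beta_{ij}\circ f_r,\qquad c_{i,\infty}-c_{i,0}=yg_r .$$
These functions are bounded.

Take $r=1$ and a large power $\nu\equiv1\pmod m$ of $p$. The maps $\nu s_i(Q)-\exp(\nu c_{i,*}(P))$ glue to odd sections $s_*$ of $Y_N$ over $C_*$, and $s_0-s_\infty=\exp(\nu yg_1)$. This proves (2), for any $R$ as above.

For (1), note that $ms_i$ is $E[m]$-invariant, so it descends to a map $U_i\to E$. Applying the same construction to these maps, for $r=1,2$, gives odd maps $\chi_{r,*}:C_*\to E$ with
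$$\chi_{r,0}-\chi_{r,\infty}=\exp(\nu_ryg_r)$$
for some non-zero integers $\nu_r$.

This relation persists when the maps are multiplied by a positive integer. It also persists when $R$ is enlarged: after multiplying by a power of $p$, we can extend $\chi_{r,0}$ over the new annulus by the formula $\chi_{r,\infty}+\exp(\nu_ryg_r)$.

The group of points of $E$ over a finite extension of $\mathbb Q_p$ is compact. So a multiple of $\chi_{r,\infty}$ sends the two points at infinity into the image of $\exp$. After enlarging $R$, it sends all of $C_\infty$ there. We may therefore assume that $\chi_{r,\infty}=\exp(yx^{-3}\eta_r)$, with $\eta_r$ a power series in $1/x$.

In the same way, we may assume that a multiple $\nu_r'f_r$ is the exponential of a small function on $C_\infty$. Now put, for $r=1,2$,
$$\psi_r=\nu_r'f_r,\qquad\psi_{r+2}=\chi_{r,0}.$$
By (4.1), the corresponding Laurent series are
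$$M_r=\nu_r'(a_r+b_rx^{-1}+\cdots),\qquad M_{r+2}=\nu_rx^3g_r+\eta_r .$$

Their coefficients in degrees $-1,0,1,2$ form a block triangular matrix. One diagonal block is invertible by (4.1), and the other by the independence of $g_1$ and $g_2$. The bound on $\|M_i\|$ holds because the functions $yx^{-3}M_i$ are small. ∎

*Proof of Theorem 4.1.* Apply Proposition 3.1 to $M_1,\dots,M_4$, obtaining $\theta$ and $\varepsilon$. Choose $s_0,s_\infty,M_0$ by Lemma 4.3(2). The proposition gives $H$, the functions $G_j$, and series $v_j=\sum_in_{j,i}M_i$ with $n_{j,i}\in\mathbb Z$.

Let $\widetilde C$ be the analytic curve $y^2=F(\theta(z))$. It is a double cover of $\mathbb A^1$, and it maps to $C$ by $x=\theta(z)$. Its part over each $\Delta_j$ maps isomorphically onto $C_0$, and its part over $\Omega$ maps to $C_\infty$.

The function $y\theta^{-3}H$ is small over $\Omega$. Also $|G_j|\le R^{-3}\max_{i\ge1}\|M_i\|$ on $S_j$, and hence on $\Delta_j$ by the maximum principle. So $yG_j$ is small over $\Delta_j$.

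Define a section $s$ of the pullback of $Y_N$ to $\widetilde C$ by
$$s=\begin{cases}s_\infty+\exp(y\theta^{-3}H)&\text{over }\Omega,\\[4pt] s_0+\displaystyle\sum_{i=1}^4n_{j,i}\psi_i+\exp(yG_j)&\text{over }\Delta_j.\end{cases}$$
The second line makes sense because the $n_{j,i}$ are integers. Over $S_j$ it equals
$$s_\infty+\exp\big(y\theta^{-3}(M_0+v_j)\circ\theta+yG_j\big),$$
which is the first line. The cover by $\Omega$ and the $\Delta_j$ is admissible, so $s$ is analytic. It is also odd.

Thus $s$ gives an equivariant map $\widetilde C\to Y_N$. This map descends to the quotients by the involutions and lifts to the resolution. We obtain an entire curve in $X_N$ along which $x=\theta(z)$. By Corollary 2.3, it is Zariski dense.

It remains to avoid $\Sigma$. The curve meets the singular fibres only at the images of the Weierstrass points of the copies of $C_0$. At each of these, it meets an exceptional curve at the point given by the slope of the section $s$.

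These slopes are finite, and they are bounded independently of $j$. Indeed, on $C_0$ the form $s^*\omega$ is the sum of $s_0^*\omega$, an integer combination of the $\psi_i^*\omega$, and a fixed multiple of $d(yG_j)$, and the $G_j$ are uniformly bounded.

Multiply $s$ by a large power of $p$ congruent to $1$ modulo $m$. Then all slopes have absolute value less than $1$, so the resulting curve avoids $\Sigma$. ∎

## 5. Varying the prime

We now choose $N$ so that Theorem 4.1 applies at many primes.

*Proof of Theorem 1.1 and Theorem 1.3(2).* Take $\ell=5$, and take $m$ as in Section 2 with $1/(m+1)<\epsilon$. Choose $N$ with irreducible characteristic polynomial. Let $k\subset\mathbb Q(E[m])$ be the fixed field of the subgroup $\mathbb F_m[N]^\times$ of ${\rm GL}(E[m])$. Then $X=X_N$ and $\Sigma$ are defined over $k$.

Lemma 2.1 and Corollary 2.3 give the geometric assertions. Since $N$ preserves no line, Proposition 2.2 applies to every embedding into $\mathbb C_5$. This proves Theorem 1.1(3). It also shows that $X-\Sigma$ is Brody hyperbolic above $5$, because $\mathbb P^1$ minus two points contains no entire curve.

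Consider the primes $\mathfrak p$ of $k$ of degree one that are unramified over $\mathbb Q$, of good reduction for $E$, and do not divide $m$. They have density $1$, and $k_{\mathfrak p}=\mathbb Q_p$ for each of them.

The Frobenius endomorphism ${\rm Fr}$ of $\overline E$ acts on $E[m]$ as the Frobenius element of $\mathfrak p$ in $\mathbb F_m[N]^\times$. By Chebotarev's theorem, this element is non-scalar for a set of primes of density
$$1-\frac{m-1}{m^2-1}=1-\frac1{m+1}.$$
For those primes, $N$ is the restriction of an element of $\mathbb Z[{\rm Fr}]$. Theorem 4.1 gives a Zariski dense entire curve in $X-\Sigma$ over $k_{\mathfrak p}$. ∎

*Proof of Theorem 1.2 and Theorem 1.3(1).* Carry out the construction of Section 2 for both $\ell=5$ and $\ell=7$, with distinct primes $m_5$ and $m_7$. Write $E_\ell$, $X_{\ell,N}$ and $\Sigma_{\ell,N}$ for the resulting objects. Put
$$X=\prod_{\ell,N}X_{\ell,N},\qquad U=\prod_{\ell,N}\big(X_{\ell,N}-\Sigma_{\ell,N}\big),$$
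where $N$ ranges over the non-scalar endomorphisms of $E_\ell[m_\ell]$.

The Galois group of $\mathbb Q$ permutes the factors by conjugating $N$. So $X$ and $U$ descend to $\mathbb Q$, as products of Weil restrictions. The variety $X$ is smooth, projective and simply connected.

A rational curve in $X$ projects onto a rational curve in some factor. By Corollary 2.3, $Z_{rc}(X)$ is therefore the union of the preimages of the singular fibres, which is a divisor. Each rational curve in a factor contains at least two points of $\Sigma_{\ell,N}$. Hence there is no non-constant morphism $\mathbb A^1\to U_{\overline{\mathbb Q}}$.

Now let $p$ be any prime. The sets $\{5,127,m_5\}$ and $\{7,181,m_7\}$ are disjoint. So we can choose $\ell$ such that $E_\ell$ has good reduction at $p$ and $p\ne m_\ell$.

The Frobenius of $\overline E_\ell/\mathbb F_p$ has degree $p$, so it is not an integer. Thus ${\rm End}(\overline E_\ell)/\mathbb Z$ is a non-zero free abelian group. Let $\alpha$ represent a primitive element of it.

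The restriction $N$ of $\alpha$ to $E_\ell[m_\ell]$ is not a scalar. Otherwise $\alpha-a$ would be divisible by $m_\ell$ in ${\rm End}(\overline E_\ell)$ for some integer $a$, contradicting primitivity.

By Theorem 4.1, the factor $X_{\ell,N}-\Sigma_{\ell,N}$ contains a Zariski dense entire curve over $\mathbb C_p$. Taking arbitrary constant maps in the other factors, we obtain entire curves in $U_{\mathbb C_p}$ whose union is Zariski dense in $X_{\mathbb C_p}$. ∎

## References

[Be] V. Berkovich, *Spectral theory and analytic geometry over non-Archimedean fields*, Math. Surveys Monogr. 33, AMS, 1990.

[BL] G. Buzzard, S. Lu, *Algebraic surfaces holomorphically dominable by $\mathbb C^2$*, Invent. Math. 139 (2000).

[BT] F. Bogomolov, Y. Tschinkel, *Rational curves and points on K3 surfaces*, Amer. J. Math. 127 (2005).

[Ch] W. Cherry, *Non-Archimedean analytic curves in abelian varieties*, Math. Ann. 300 (1994).

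[FM] R. Friedman, J. Morgan, *Smooth four-manifolds and complex surfaces*, Springer, 1994.

[GHX] B. Guo, L. Hou, S.-Y. Xie, *Entire curves on surfaces of log general type*, arXiv:2612.24584.

[GP] N. Garcia-Fritz, H. Pasten, *Xeric varieties*, arXiv:2508.05560.

[JV] A. Javanpeykar, A. Vezzani, *Non-archimedean hyperbolicity and applications*, arXiv:1808.09880.

[Ka] N. Katz, *Serre–Tate local moduli*, in Lecture Notes in Math. 868, Springer, 1981.

[McK] D. McKinnon, *Vojta's conjecture implies the Batyrev–Manin conjecture for K3 surfaces*, Bull. London Math. Soc. 43 (2011).

[Mo] J. Morrow, *Non-archimedean entire curves in closed subvarieties of semi-abelian varieties*, arXiv:1907.12864.

[Pi] G. P. Pirola, *Curves on generic Kummer varieties*, Duke Math. J. 59 (1989).

[Se] J.-P. Serre, *Propriétés galoisiennes des points d'ordre fini des courbes elliptiques*, Invent. Math. 15 (1972).

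[Si] J. Silverman, *Advanced topics in the arithmetic of elliptic curves*, Grad. Texts in Math. 151, Springer, 1994.

[Ul] D. Ulmer, *Rational curves on elliptic surfaces*, arXiv:1407.7845.
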